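# Exact desynchronization thresholds for arrays of photon condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when an array of photon condensates in dye-filled microcavities loses synchronization. For weak losses we derive a stability criterion that holds for any lattice with a nondegenerate spectrum, any positive pump profile and any gain saturation. For a tilted chain of $N$ sites it gives the prefactor of the recently fitted law $\Delta V_{\max}\approx46\,JN^{-3}\sqrt{\kappa J/\gamma}$ in closed form for every $N$. The limiting constant is $52.46$. The exponent 3 relies on the antisymmetry of the ramp: a generic smooth potential gives 4 and disorder gives $7/2$. We also prove that the $N^{-3}$ law fails for long chains at fixed loss and thermalization rates. The threshold is then at least of order $N^{-2}$, and this exponent is sharp for weak gain saturation.

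## I. Introduction

Coupled oscillators can settle on a common frequency even when their natural frequencies differ [1]. For an extended array, the practical question is how quickly the tolerated mismatch shrinks as the array grows. This question arises for photon condensates in dye-filled cavities [2], where the dye drives the light toward a single ground state while the mirror losses keep it out of equilibrium.

Luyckx, Yzewyn and Wouters [3] recently studied it within the classical field model of Ref. [4]. They showed that synchronization ends in a dynamical instability. For two sites they located the instability analytically, neglecting fluctuations of the molecular reservoir. For a chain of $N\ge4$ sites with total potential drop $\Delta V$, they fitted their simulations by

$$
\frac{\Delta V_{\max}}{J}\approx46\,N^{-3}\sqrt\eta,\qquad \eta=\frac{\kappa J}{\gamma},\tag{1}
$$

in the regime $\eta\gg1$. Here $J$ is the tunneling rate, $\gamma$ the loss rate and $\kappa$ the thermalization parameter. Equation (1) was not derived, and disorder and nonuniform pumping were left as open problems.

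Two older ideas enter our analysis. The first is that a lasing mode fails to clamp the gain where its intensity is low, so that other modes can grow. This is spatial hole burning [5], which is known to cause multimode photon condensation [6–8]. The second is the Cole–Hopf transformation for oscillators with non-odd coupling [9], which has been applied to polariton lattices [10]. Phase models of that kind can lock at arbitrary size [10,11]. They assume fast amplitude relaxation, however, and so do not cover weak gain saturation.

In this work, we obtain the growth rate of every oscillatory mode of an arbitrary array to leading order in the losses, with the reservoir included. From it we derive the exact form of Eq. (1), its range of validity in $\eta$, and its counterparts for smooth and random potentials. We then drop the assumption of weak losses and show that the exponent for long, weakly saturated chains is 2.

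Section II presents the model and Sec. III the general criterion. Section IV treats chains, and Sec. V concludes. The proofs are in the Appendices.

## II. Model

We consider $N$ cavities on a connected graph, with single-photon Hamiltonian

$$
H=JL+V,\qquad (Lf)_j=\sum_{l\sim j}(f_j-f_l).
$$

Chains thus have free ends. The noise-free equations of Refs. [3,4] are

$$
i\dot\psi_j=(1-i\kappa)(H\psi)_j+\tfrac i2g_j\psi_j,\qquad
\dot X_j=2\,\mathrm{Im}[\psi_j^*(H\psi)_j]-\gamma n_j+P_j.\tag{2}
$$

Here $n_j=|\psi_j|^2$, and $X_j=M_{2,j}+n_j$, where $M_{2,j}$ of the $M$ molecules in cavity $j$ are excited. The net gain is $g_j=B_{21}M_{2,j}-B_{12}(M-M_{2,j})-\gamma$, and the pump is $P_j=\gamma\bar n_j>0$.

With $z_j=(H\psi)_j/\psi_j$ and the saturation coefficient $B=B_{12}+B_{21}$, Eq. (2) becomes

$$
\frac{d\ln\psi_j}{dt}=-(i+\kappa)z_j+\frac{g_j}2,\qquad
\dot g_j=Bn_j\Big(\frac{P_j}{n_j}-\gamma-g_j+2\kappa\,\mathrm{Re}\,z_j\Big).
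$$

A synchronized state $\psi_je^{-i\omega t}$ therefore obeys

$$
z_j=\omega+(\kappa-i)G_j,\qquad G_j=\tfrac12\big(P_j/n_j-\gamma\big),\tag{3}
$$

which does not involve $B$. Perturbing it by $\psi_j\to\psi_j(1+f_j)$ and $g_j\to g_j+2h_j$ gives the full linearization

$$
\dot f=-(i+\kappa)\mathcal Lf+h,\qquad
\dot h_j=-Bn_j\Big[h_j+\frac{P_j}{n_j}\mathrm{Re}f_j-\kappa\,\mathrm{Re}(\mathcal Lf)_j\Big],\tag{4}
$$

where

$$
(\mathcal Lf)_j=J\sum_{l\sim j}\frac{\psi_l}{\psi_j}(f_j-f_l).
$$

We call the state *stable* if all eigenvalues of Eq. (4) have negative real part once the global phase is factored out. For uniform pumping, $\bar n_j=\bar n$, the threshold $\Delta V_{\max}$ is the potential strength up to which the uniform state at $V=0$ can be continued through stable states.

## III. Synchronization in an arbitrary array

We first take the *good-cavity limit* $\gamma/J\to0$, at fixed $\eta$ and for a fixed array. This is the limit $\kappa\ll1$ behind the two-site formula of Ref. [3]. The potential need not be small.

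Let $H$ have simple eigenvalues $E_0<E_1<\dots$, as it always does for a chain. Denote the real normalized eigenvectors by $\varphi_k$, and put $\omega_k=E_k-E_0$.

**Result 1.** *For small $\gamma$ there is a synchronized state whose densities tend to $n_j^0=\varphi_0(j)^2\sum_l\bar n_l$. For each $k\ge1$, Eq. (4) has a pair of eigenvalues near $\pm i\omega_k$ with real part $\sigma_k+O(\gamma^2/J)$, where*

$$
2\sigma_k=\sum_j\varphi_k(j)^2\,\frac{\omega_k^2}{\omega_k^2+(Bn_j^0)^2}\Big(\frac{P_j}{n_j^0}-\kappa\omega_k\Big)-\gamma-\kappa\omega_k.\tag{5}
$$

*All other eigenvalues, apart from the global phase, have negative real part. These statements are uniform in $B>0$ and locally uniform in $V$.*

The proof is in Appendix A. The state is thus stable if every $\sigma_k$ is negative, and unstable if one is positive. For uniform pumping and weak saturation, $B\to0$, the stability condition becomes

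$$
R_k\equiv\frac1N\sum_j\frac{\varphi_k(j)^2}{\varphi_0(j)^2}-1\;<\;\frac{2\eta\,\omega_k}{J}\qquad\text{for all }k\ge1.\tag{6}
$$

The left side is the excess gain that mode $k$ collects where the condensate is depleted. The right side is its thermal damping. The nonlinear stability problem is thereby reduced to diagonalizing $H$.

For two sites, $R_1=\Delta V^2/2J^2$ and $\omega_1=\sqrt{4J^2+\Delta V^2}$. Equation (6) then gives $\Delta V_{\max}^2=8J^2\eta^2(1+\sqrt{1+\eta^{-2}})$, which is the formula of Ref. [3].

Imbalanced pumping can destabilize a dimer [12], while preliminary simulations mentioned in Ref. [3] suggest that it can also stabilize one. Equation (5) shows that a stabilizing pump always exists. If $P_j\propto\varphi_0(j)^2$, then $P_j/n_j^0=\gamma$ and every $\sigma_k$ is negative, whatever the potential.

## IV. Synchronization in an $N$-site chain

We now take uniform pumping. In Secs. IV A and IV B, the thresholds refer to the limit $\gamma/J\to0$, $B\to0$ at fixed $\eta$ and $N$. The estimates hold for every limit point, and by Result 1 the order of these two limits is irrelevant. They are derived in Appendix B.

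### A. Linear potential

Let $V_j=\Delta V(j-1)/(N-1)$, and define

$$
q_k=\frac{\pi k}N,\qquad c_k=\cos q_k,\qquad \epsilon_k=4\sin^2\frac{q_k}2,\qquad \lambda_k=4\sin^2q_k.
$$

To second order in the slope $F=\Delta V/[J(N-1)]$, one finds $R_k=r_kF^2$ with

$$
\begin{aligned}
r_k={}&\frac{(N^2-1)(17N^4+31N^2+24)}{5040}+\frac{(N^4-1)c_k}{30\lambda_k}\\
&+\frac{(N^2-1)(1+2c_k+2c_k^2)}{3\lambda_k^2}+\frac{4(3+8c_k+12c_k^2+6c_k^3)}{\lambda_k^3}.
\end{aligned}\tag{7}
$$

**Result 2.** *For all $N\ge2$ and small $\eta/N^2$,*

$$
\frac{\Delta V_{\max}}J=C_N\sqrt\eta\,\big[1+O(\eta/N^2)\big],\qquad C_N=(N-1)\sqrt{\frac{2\epsilon_1}{r_1}},\tag{8}
$$

*with an error constant independent of $N$. Moreover,*

$$
\lim_{N\to\infty}N^3C_N=\pi\sqrt2\left(\frac{17}{5040}+\frac1{120\pi^2}+\frac5{48\pi^4}+\frac{29}{16\pi^6}\right)^{-1/2}\approx52.46.\tag{9}
$$

*For $\eta\to\infty$ at fixed $N$,*

$$
\frac{\Delta V_{\max}}J\simeq(N-1)\left[\frac{2N\eta}{(N-1)!\,(N-2)!}\right]^{1/(2N-3)}.\tag{10}
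$$

The first prefactors are $C_2=2\sqrt2$ and $C_3=6\sqrt2/7$. The table compares Eq. (8) with the unrounded fit $46.03\,N^{-2.97}$ of Ref. [3].

| $N$ | 4 | 8 | 16 | 32 | $\infty$ |
|---|---|---|---|---|---|
| $N^3C_N$ from Eq. (8) | 37.8 | 45.4 | 49.1 | 50.8 | 52.46 |
| $N^3\times$ fit | 48.0 | 49.0 | 50.0 | 51.1 | – |

With no adjustable parameter, the two agree to 2% at $N=16$ and to better than 1% at $N=32$. For short chains the fitted curve lies above $C_N$.

The square-root law is controlled by $\eta/N^2$. This explains why Ref. [3] found it at small $\eta$ for two sites but at large $\eta$ for longer chains. When $\eta\to\infty$ the highest mode becomes unstable first, and the exponent $1/2$ is replaced by $1/(2N-3)$. Improving the thermalization then brings almost no further benefit.

### B. Smooth and random potentials

For the ramp, the term of $R_k$ linear in $V$ vanishes by antisymmetry. In general it does not, and the threshold is lower.

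Let $V_j=\Delta V\,\mathcal V((j-\frac12)/N)$ with $\mathcal V$ continuous, and put $a_k=\int_0^1\mathcal V(x)\cos(2\pi kx)\,dx$. If some $a_k$ with $k\ge1$ is positive, then for large $N$ at fixed $\eta$,

$$
\frac{\Delta V_{\max}}J\simeq\frac{4\pi^4\eta}{\max_{k\ge1}(a_k/k^4)}\,N^{-4}.\tag{11}
$$

For the harmonic trap $\mathcal V=(2x-1)^2$, this equals $2\pi^6\eta N^{-4}$.

Next let the $V_j$ be independent centered Gaussians with standard deviation

$$
W=4\sqrt2\,\pi^4\alpha\,\eta J\,N^{-7/2},
$$

where $\alpha>0$ is fixed. The probability that the state of Result 1 is stable then obeys

$$
\lim_{N\to\infty}\mathrm{Prob}(\text{stable})=\prod_{k=1}^\infty\Phi(k^4/\alpha),\tag{12}
$$

with $\Phi$ the standard normal distribution function. The product falls from 1 to 0 as $\alpha$ grows, so the tolerated disorder scales as $N^{-7/2}$.

### C. Long chains at fixed losses

The good-cavity limit treats $\gamma$ as small compared with the level spacing, which is of order $J/N^2$. If cavities are added at fixed $\kappa$ and $\gamma$, this assumption eventually fails, and the scaling changes.

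**Result 3.** *Fix any $\kappa>0$ and $\gamma/J>0$.*

*(a) There is a constant $A_->0$ such that, for every $N$, every $B>0$ and every potential with $\max_j|V_j|\le A_-J/N^2$, the chain has a stable synchronized state. This state is connected to the uniform one through stable states.*

*(b) There is a constant $A_+$, depending only on $\kappa$, with the following property. For the linear potential, every sufficiently large $N$ and all $B\bar n$ below an $N$-dependent value,*

$$
A_-N^{-2}\le\frac{\Delta V_{\max}}J\le A_+N^{-2}.\tag{13}
$$

The proofs are in Appendices C and D. By part (a), Eq. (1) underestimates the threshold of long chains by a factor that grows at least linearly in $N$. This holds for every choice of the model parameters.

The instability in part (b) has a different origin from hole burning. The long chain locks at a frequency close to the *top* of the ramp. A mode trapped at the bottom then lies below the condensate in energy, and thermalization amplifies it.

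## V. Conclusions

We have reduced the stability of a weakly lossy array of photon condensates to a condition on its single-photon modes. This turns the fitted law (1) into a closed formula and gives the thresholds for traps and for disorder. It also shows that a pump shaped like the ground state removes the instability.

The $N^{-3}$ law describes an intermediate regime. At fixed rates, long chains tolerate any potential of size $A_-J/N^2$, and no smaller exponent holds uniformly in the gain saturation.

We have not proved an upper bound for $N\to\infty$ at fixed $B$, where phase models [10,11] suggest that saturation raises the threshold further. Noise and the dynamics above threshold are also outside our analysis.

## References

[1] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] J. Klaers, J. Schmitt, F. Vewinger and M. Weitz, Nature **468**, 545 (2010).

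[3] K. Luyckx, M. Yzewyn and M. Wouters, arXiv:2611.04989.

[4] V. N. Gladilin and M. Wouters, Phys. Rev. A **101**, 043814 (2020).

[5] C. L. Tang, H. Statz and G. deMars, J. Appl. Phys. **34**, 2289 (1963).

[6] J. Keeling and P. Kirton, Phys. Rev. A **93**, 013829 (2016).

[7] H. J. Hesten, R. A. Nyman and F. Mintert, Phys. Rev. Lett. **120**, 040601 (2018).

[8] M. Vlaho and A. Eckardt, arXiv:2109.02988.

[9] H. Sakaguchi, S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. **79**, 1069 (1988).

[10] J. P. Moroney and P. R. Eastham, Phys. Rev. Research **3**, 043092 (2021).

[11] N. Kopell and G. B. Ermentrout, Commun. Pure Appl. Math. **39**, 623 (1986).

[12] K. J. H. Peters, P. Schnorrenberg, D. Ehrmanntraut, N. Longen and J. Schmitt, arXiv:2609.07967.

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).

## Appendix A: Derivation of the stability criterion

In the Appendices we set $J=1$ and write $\langle f\rangle=N^{-1}\sum_jf_j$. Site-dependent quantities act as diagonal matrices. From Eq. (3) and the definition of $\mathcal L$,

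$$
\psi\mathcal L\psi^{-1}=H-\omega+(i-\kappa)G,\qquad \mathcal L1=0,\qquad \langle w\mathcal Lf\rangle=0,\tag{A1}
$$

where $w=\psi^2/\langle\psi^2\rangle$.

**Steady state.** We must solve $[H-\omega+(i-\kappa)G]\psi=0$. Write $\psi=\mathcal A(\varphi_0+\chi)$ with $\chi\perp\varphi_0$. Fix $\mathcal A>0$ by $\sum n_j=\sum\bar n_j$, and put $\omega=\psi^\dagger H\psi/\psi^\dagger\psi$.

Since $\sum G_jn_j=0$, the residual is orthogonal to $\psi$. It therefore vanishes if its projection on $\varphi_0^\perp$ does. At $\gamma=0$ the projected equation has the solution $\chi=0$, with invertible derivative proportional to $H-E_0$. The implicit function theorem gives a locally unique solution with $\chi=O(\gamma)$ and $\omega=E_0+O(\gamma^2)$.

**Elimination of the reservoir.** Consider solutions of Eq. (4) proportional to $e^{st}$, treating the conjugate $f^\sharp$ of $f$ as an independent variable. Then

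$$
h=-\frac{\Theta(s)}2\Big[\frac Pn(f+f^\sharp)-\kappa(\mathcal Lf+\bar{\mathcal L}f^\sharp)\Big],\qquad \Theta_j(s)=\frac{Bn_j}{s+Bn_j}.\tag{A2}
$$

For every $B>0$, we have $|\Theta_j|\le2$ on the half plane $\mathrm{Re}\,s\ge0$ and on the discs $|s\mp i\omega_k|\le\omega_k/2$.

In these regions, the problem for $(\psi f,\bar\psi f^\sharp)$ is an analytic perturbation of $\mathrm{diag}(-i(H-E_0),\,i(H-E_0))$ of size $O(\gamma)$, uniformly in $B$. Every eigenvalue with $\mathrm{Re}\,s\ge0$ thus lies within $O(\gamma)$ of $0$ or of some $\pm i\omega_k$.

**Oscillatory modes.** By Rouché's theorem there is exactly one eigenvalue near $-i\omega_k$. The coupling to $f^\sharp$ shifts it only at second order. By Eqs. (A1) and (A2), it equals, up to $O(\gamma^2)$, the expectation in $\varphi_k$ of

$$
-(i+\kappa)(H-E_0)+G-\tfrac12\Theta(-i\omega_k)\big[P/n-\kappa(H-E_0)\big].
$$

Since $\mathrm{Re}\,\Theta_j(-i\omega_k)=1-\omega_k^2/(\omega_k^2+B^2n_j^2)$, the real part is $\sigma_k$ of Eq. (5).

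**Slow modes.** Suppose that $\mathrm{Re}\,s\ge0$ and $s=O(\gamma)$. Write $f=m+f_\perp$ with $m=\langle wf\rangle$, and decompose $f^\sharp$ in the same way using $\bar w$. The difference $m-m^\sharp$ is the global phase and drops out. Put $m_+=(m+m^\sharp)/2$.

The operator $\mathcal L$ has a bounded inverse on the subspace $\langle wf\rangle=0$, so $f_\perp$ and $f_\perp^\sharp$ are $O(\|h\|)$. Equations (A2) and (4) then give

$$
h=-m_+\Theta P/n+O(\gamma^2\|\Theta\|^2|m_+|),\qquad sm_+=\langle h\,\mathrm{Re}\,w\rangle.
$$

If $m_+=0$, the perturbation is a pure global phase. Otherwise,

$$
s+\langle\Theta\,(P/n)\,\mathrm{Re}\,w\rangle=O(\gamma^2\|\Theta\|^2).
$$

For $\mathrm{Re}\,s\ge0$ we have $\mathrm{Re}\,\Theta_j\ge|\Theta_j|^2$, and $w_j\to N\varphi_0(j)^2>0$. The real part of the left side is therefore at least a positive constant times $\gamma\|\Theta\|^2$. This is impossible for small $\gamma$, which proves Result 1.

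## Appendix B: Thresholds in the good-cavity limit

Put $x_j=j-\frac12$ and $y_j=x_j-N/2$. The eigenvectors of $L$ are $\cos q_kx$. The eigenvalues $\epsilon_k$ are spaced by at least $4/N^2$.

**Uniform remainders.** Let $V$ be complex, with $\tau=N^2\|V\|_\infty$ below a small absolute constant. Integrating the resolvent over circles of radius $2/N^2$ gives rank-one spectral projectors $\Pi_k$ that are analytic in $V$ and have norm at most 2. Hence $\sum_j|\Pi_k(j,j)|\le2$. We also have $|E_k-\epsilon_k|\le\|V\|_\infty$.

Write the ground state as $1+\chi$ with $\langle\chi\rangle=0$, so that $L\chi=(E_0-V)(1+\chi)$. Summing twice gives $\|\chi\|_\infty\le2\tau(1+\|\chi\|_\infty)$. Thus $N\Pi_0(j,j)=1+O(\tau)$, and

$$
R_k=\sum_j\frac{\Pi_k(j,j)}{N\Pi_0(j,j)}-1
$$

is analytic and bounded, uniformly in $k$ and $N$. By Cauchy's estimate, its Taylor remainder after order $d$ is $O(\tau^{d+1})$.

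**Second order for the ramp.** Up to an irrelevant constant, $V=Fy$. Expand

$$
\sqrt N\varphi_0=1+Fu+F^2u_2+\dots,\qquad \sqrt{N/2}\,\varphi_k=\cos qx+F\chi_k+\dots,
$$

where we drop the index on $q$, $c$ and $\lambda$. The perturbation equations are

$$
Lu=-y,\qquad Lu_2=\langle yu\rangle-yu,\qquad (L-\epsilon_k)\chi_k=-y\cos qx,
$$

with $\langle u\rangle=0$ and $\langle u_2\rangle=-\langle u^2\rangle/2$. Substitution, including the end sites, verifies the solutions

$$
u=\frac{y^3}6-\frac{3N^2+1}{24}\,y,\qquad
\chi_k=\frac c\lambda\,y\cos qx+\frac{\sin qx}{4\sin q}\Big[y^2-\frac{N^2+1}4-\frac{2c(1+c)}\lambda\Big].
$$

By parity, $\chi_k$ is orthogonal to $\cos qx$.

Let $\mathsf C=\cos2qx$ and $\mathsf S=\sin2qx$. We use $L\mathsf C=\lambda\mathsf C$ and

$$
(N\varphi_0^2)^{-1}=1-2Fu+F^2(3u^2-2u_2)+\dots
$$

to obtain

$$
r_k=4\langle u^2\rangle+3\langle u^2\mathsf C\rangle+\frac2\lambda\langle yu\,\mathsf C\rangle-8\langle u\chi_k\cos qx\rangle.\tag{B1}
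$$

For a polynomial $Q(y)$ with second difference $\nabla^2Q$, summation by parts gives

$$
\begin{aligned}
\lambda\langle Q\mathsf C\rangle&=\frac{2c}N(Q_{N+1}-Q_N)-\langle\mathsf C\nabla^2Q\rangle&&(Q\text{ even}),\\
\lambda\langle Q\mathsf S\rangle&=-\frac{2\sin q}N(Q_{N+1}+Q_N)-\langle\mathsf S\nabla^2Q\rangle&&(Q\text{ odd}).
\end{aligned}
$$

Put $D=N^2-1$, so that $u_N=u_{N+1}=-ND/24$. These recursions and the elementary power sums yield

$$
\begin{aligned}
\langle u^2\rangle&=\frac{D(17N^4+31N^2+24)}{20160},&\langle yu\rangle&=-\frac{N^4-1}{120},\\
\langle u^2\mathsf C\rangle&=c\Big[\frac{D-12}{6\lambda^2}+\frac{20}{\lambda^3}\Big],&\langle yu\,\mathsf C\rangle&=-c\Big[\frac D{12\lambda}+\frac4{\lambda^2}\Big],\\
\Big\langle u\Big(y^2-\frac{N^2+1}4\Big)\mathsf S\Big\rangle&=\sin q\Big[\frac{21-D}{3\lambda^2}-\frac{40}{\lambda^3}\Big],&\langle u\mathsf S\rangle&=\sin q\Big[\frac D{6\lambda}+\frac2{\lambda^2}\Big].
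\end{aligned}
$$

Inserting them in Eq. (B1) gives

$$
r_k=4\langle u^2\rangle+\frac{(N^4-1)c}{30\lambda}+\frac{D(1+2c+2c^2)/3-7-6c}{\lambda^2}+\frac{40+56c+20c^2}{\lambda^3}.
$$

This equals Eq. (7), because $\lambda=4(1-c^2)$.

**The first unstable mode.** All coefficients in Eq. (7) are positive, while $|c_k|\le c_1$ and $\lambda_k\ge\lambda_1$. Hence $|r_k|\le r_1$, and $r_1/N^6$ is bounded above and away from zero.

Reflection of the chain shows that $R_k$ and $\omega_k$ are even in $F$. Therefore $R_k=r_kF^2+O(\tau^4)$ and $\omega_k=\epsilon_k[1+O(\tau^2)]$, so that

$$
\max_k\frac{R_k}{\omega_k}=\frac{r_1F^2}{\epsilon_1}\big[1+O(\tau^2)\big].
$$

This passes from below $2\eta$ to above $2\eta$ when $\tau^2$ is of order $\eta/N^2$, which gives Eq. (8). Equation (9) follows from $c_1\to1$, $N^2\epsilon_1\to\pi^2$ and $N^2\lambda_1\to4\pi^2$.

**Strong thermalization.** The function $\max_kR_k/\omega_k$ is continuous in $F$, so the threshold diverges as $\eta\to\infty$. For large $F$, perturbation theory in the tunneling gives

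$$
\varphi_0(j)\simeq\frac{F^{1-j}}{(j-1)!},\qquad \varphi_k(j)=O(F^{-|j-k-1|}),\qquad \omega_k\simeq kF.
$$

Hence $R_k=O(F^{2k})$. The mode $k=N-1$ dominates, with $R_{N-1}\simeq[(N-1)!]^2F^{2N-2}/N$. Equating this to $2\eta(N-1)F$ gives Eq. (10).

**Other potentials.** For general $V$, the first-order correction to the ground state solves $Lu=\langle V\rangle-V$. This gives

$$
R_k=\frac{2\langle V\cos2q_kx\rangle}{\lambda_k}+O(\tau^2).
$$

If $\tau=o(1/N)$, condition (6) therefore reads

$$
\langle V\cos2q_kx\rangle<\eta\,\epsilon_k\lambda_k\,[1+o(1)],\tag{B2}
$$

uniformly in $k$. For fixed $k$ we have $N^4\epsilon_k\lambda_k\to4\pi^4k^4$, and for all $k$ we have $N^4\epsilon_k\lambda_k\ge64k^2$.

For a continuous profile with $\Delta V=O(N^{-4})$, only a bounded number of modes can violate Eq. (B2). Their Riemann sums converge to $a_k$, which gives Eq. (11).

For the Gaussian potential, $\tau=O(N^{-3/2}\ln N)$ with probability tending to one. The variables $\zeta_k=\sqrt{2N}\langle V\cos2q_kx\rangle/W$ have variance at most one. For $k<N/2$ they are independent standard normals.

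For fixed $k$, Eq. (B2) tends to $\zeta_k<k^4/\alpha$. The probability that it fails for some $k>k_0$ is at most $\sum_{k>k_0}e^{-\mathrm{const}\,k^4}$. Letting $N\to\infty$ and then $k_0\to\infty$ gives Eq. (12).

## Appendix C: Stability below $A_-/N^2$

Constants in this appendix depend only on $\kappa$ and $\gamma$. We take $\tau=N^2\|V\|_\infty$ small.

**Steady state.** Write $n_j=\bar n(1+2\nu_j)$. Let $\phi_j$ be the phase of $\psi_{j+1}/\psi_j$, with $\phi_0=\phi_N=0$. The imaginary and real parts of Eq. (3) are

$$
I_j\equiv\frac{\sqrt{n_jn_{j+1}}}{\bar n}\sin\phi_j=-\gamma\sum_{l\le j}\nu_l,\qquad\langle\nu\rangle=0,\tag{C1}
$$

$$
[(L+\kappa\gamma)\nu]_j=\omega-V_j-\tfrac12(\phi_j^2+\phi_{j-1}^2)+O(\|\nu\|_\infty^2+\|\phi\|_\infty^4).\tag{C2}
$$

Equation (C1) determines $\phi$ from $\nu$, with $\|\phi\|_\infty=O(N\|\nu\|_\infty)$. We choose $\omega$ so that the right side of Eq. (C2) has zero mean. The nonlinear terms then have size $O(N^2\|\nu\|_\infty^2)$ and Lipschitz constant $O(N^2\|\nu\|_\infty)$.

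By the maximum principle, $\|(L+\kappa\gamma)^{-1}\|_\infty\le1/\kappa\gamma$. The contraction principle gives a solution that is continuous in $V$ and satisfies

$$
\|\nu\|_\infty=O(\tau/N^2),\qquad\|\phi\|_\infty=O(\tau/N).
$$

The total phase variation is $O(\tau)$, so $|w_j|\le2$.

**Nonuniform perturbations.** Let $\|f\|^2=\langle|f|^2\rangle$, and let a tilde denote subtraction of the mean. Write $f=a+ib$ and define

$$
\mathcal D=\langle f^*Lf\rangle,\qquad Y=\mathcal D+\|\tilde h\|^2,\qquad m=\mathrm{Re}\langle wf\rangle,\qquad h_0=\langle h\,\mathrm{Re}\,w\rangle.
$$

Then $\|\tilde f\|\le N\sqrt{\mathcal D}/2$, $\|Lf\|\le2\sqrt{\mathcal D}$ and $\|h\|\le|h_0|+3\|\tilde h\|$.

With $\Gamma=B\bar n$, Eq. (4) takes the form

$$
\dot f=-(i+\kappa)Lf+h+e_1,\qquad \Gamma^{-1}\dot h=-\gamma a-h+\kappa La+e_2.
$$

Since $\psi_{j\pm1}/\psi_j=1+O(\tau/N)$, the errors obey

$$
\|e_1\|\le\frac{C\tau}N\sqrt{\mathcal D},\qquad\|e_2\|\le\frac{C\tau}N\big(\sqrt Y+|h_0|\big).
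$$

Define $\mathcal E_1=\frac12\langle\tilde f^*(\gamma+\kappa L)\tilde f\rangle+\|\tilde h\|^2/2\Gamma$. Its derivative is

$$
\dot{\mathcal E}_1=-\kappa\gamma\mathcal D-\kappa^2\|Lb\|^2-\|\tilde h-\kappa La\|^2+\mathrm{Re}\langle e_1^*(\gamma+\kappa L)\tilde f\rangle+\langle\tilde he_2\rangle.
$$

Hence, for some $K_1>0$,

$$
\dot{\mathcal E}_1\le-K_1Y+C\tau\big(Y+h_0^2/N^2\big).\tag{C3}
$$

**The uniform component.** Equation (A1) gives $\dot m=h_0$ exactly. Using $\langle a\,\mathrm{Re}\,w\rangle=m+\langle\tilde b\,\mathrm{Im}\,w\rangle$, we also find

$$
\Gamma^{-1}\dot h_0=-\gamma m-h_0+O\big(N\sqrt Y+\tau|h_0|\big).
$$

Thus $\mathcal E_0=\gamma m^2/2+h_0^2/2\Gamma$ satisfies

$$
\dot{\mathcal E}_0\le-\tfrac12h_0^2+K_2N^2Y.\tag{C4}
$$

Now put $\mathcal E=\mathcal E_1+K_1\mathcal E_0/(2K_2N^2)$, which is positive definite modulo the global phase. For $\tau$ below a constant $A_-$, Eqs. (C3) and (C4) give

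$$
\dot{\mathcal E}\le-K_3\big(Y+h_0^2/N^2\big),\qquad K_3>0.
$$

None of these constants depends on $N$ or $B$. On a trajectory with $\dot{\mathcal E}\equiv0$, the field $f$ is uniform and $h=0$. The equation for $h$ then forces $a=0$. LaSalle's invariance principle gives stability, which proves Result 3(a).

## Appendix D: Instability at $A_+/N^2$

Put $\Delta V=v/N^2$. We first identify the large-$N$ limit of the steady state and its spectrum. We then show that the limit is unstable for large $v$.

**The limiting problem.** Consider

$$
\kappa p'=vx-\Omega+p^2,\qquad p(0)=p(1)=0.\tag{D1}
$$

The Cole–Hopf substitution $p=-\kappa Z'/Z$ turns this into

$$
-\kappa^2Z''+v(1-x)Z=(v-\Omega)Z,
$$

with Neumann conditions and $Z>0$. So $Z$ is the ground state, the pair $(p,\Omega)$ exists and is unique, and $\Omega\le v$. Integrating Eq. (D1) gives $\Omega\ge v/2$. Evaluating it at an extremum of $p$ gives $p^2\le v$.

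**Convergence of the steady state.** Fix $v_1$ and suppose that the stable branch extends over $0\le v\le v_1$. If it does not, then $\Delta V_{\max}\le v_1/N^2$ already.

Consider the part of the branch on which

$$
N\|\phi\|_\infty\le\sqrt{v_1}+1,\qquad N\|\nu\|_\infty\le1.\tag{D2}
$$

There Eq. (C2) gives first $\omega=O(N^{-2})$ and then $\|\nu\|_\infty=O(N^{-2})$. By Eq. (C1), the linear interpolants of $p_N(j/N)=NI_j$ are uniformly Lipschitz.

Now sum Eq. (C2) over the first $j$ sites and multiply by $N$. Every subsequential limit of $(p_N,N^2\omega,v)$ is seen to obey

$$
-\kappa p(x)=\int_0^x(\Omega-vx'-p^2)\,dx',
$$

which is Eq. (D1). Since $p^2\le v_1$, neither bound in Eq. (D2) can be attained for large $N$. By continuity, the whole branch satisfies them. In particular, $p_N\to p$ uniformly at $v=v_1$.

**Convergence of the spectrum.** Put $d_j=N(f_{j+1}-f_j)$ and $\psi_{N+1}=\psi_N$. The equation $N^2\mathcal Lf=\mu f$ is the recursion

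$$
\frac{\psi_{j+1}}{\psi_j}d_j=\frac{\psi_{j-1}}{\psi_j}d_{j-1}-\frac\mu Nf_j,\qquad f_1=1,\quad d_0=0,
$$

together with the condition $d_N=0$.

Because $\psi_{j\pm1}/\psi_j=1\pm ip/N+o(1/N)$, this is a consistent one-step scheme for $-f''-2ipf'=\mu f$. Hence $d_N\to f'(1)$ locally uniformly in $\mu$. By Hurwitz's theorem, each Neumann eigenvalue $\mu$ is a limit of eigenvalues of $N^2\mathcal L$.

At $B=0$, Eq. (4) is block triangular, and its spectrum contains that of $-(i+\kappa)\mathcal L$. An unstable eigenvalue persists for small $B>0$. It therefore suffices to find a Neumann eigenvalue with

$$
\mathrm{Im}\,\mu-\kappa\,\mathrm{Re}\,\mu>0.\tag{D3}
$$

**Rescaling.** Multiplying $f$ by $\exp(i\int_0^xp)$ and using Eq. (D1) turns the operator into $-\partial_x^2+vx-\Omega+(i-\kappa)p'$, still with Neumann conditions. Set

$$
\ell=v^{1/3},\qquad\xi=\ell x,\qquad\beta=-p/\ell,\qquad U=d\beta/d\xi,\qquad\Lambda=\Omega/\ell^2\ge\ell/2.
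$$

The operator becomes $\ell^2(S_\ell-\Lambda)$ on $[0,\ell]$, where

$$
S_\ell=-\partial_\xi^2+\xi+(\kappa-i)U,\qquad\kappa U=\Lambda-\xi-\beta^2,\qquad\kappa U'=-1-2\beta U.\tag{D4}
$$

We need three properties of $U$ for large $\ell$.

(i) *$U$ is bounded below.* We have $U'(0)<0$. At a first zero of $U'$, Eq. (D4) would give $U\ne0$ and $\kappa U''=-2U^2<0$, which is impossible. So $U$ decreases, and $U\ge U(\ell)=-(\ell-\Lambda)/\kappa$. The number $\ell-\Lambda$ is the lowest Neumann eigenvalue of $-\kappa^2\partial_\xi^2+\ell-\xi$. A fixed trial function supported in $[\ell-1,\ell]$ shows that it is bounded.

(ii) *$\int_0^\xi U=\beta(\xi)\to\infty$ for each $\xi>0$.* Concavity of $\beta$ gives $\beta\ge0$ and $U\le\beta/\xi$. Hence $\beta^2+\kappa\beta/\xi\ge\ell/2-\xi$. On compact subsets of $\xi>0$, it follows that $\beta\ge\sqrt\ell/2$ for large $\ell$.

(iii) *$U\to0$ on such compact subsets.* There $|U|=O(\sqrt\ell)$, because $\beta\le\sqrt\ell$. Integrating the last equation of (D4) from $\xi/2$ to $\xi$ gives $|U(\xi)|\le C\sqrt\ell\,e^{-\xi\sqrt\ell/2\kappa}+\ell^{-1/2}$.

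**The trapped mode.** These properties make $U$ act as a hard wall at $\xi=0$. By (i), there is a constant $s_0$ such that

$$
\mathrm{Re}\int_0^\ell\chi^*(S_\ell+s_0)\chi\;\ge\int_0^\ell\Big[|\chi'|^2+(1+\xi+\kappa U_+)|\chi|^2\Big],
$$

where $U_+=\max(U,0)$.

Let $\vartheta_\ell$ converge weakly to $\vartheta$ in $L^2(0,\infty)$. Put $\chi_\ell=(S_\ell+s_0)^{-1}\vartheta_\ell$ on $[0,\ell]$, extended by zero. The estimate above makes the $\chi_\ell$ precompact, both in $L^2$ and locally uniformly. By (ii), any limit $\chi$ has $\chi(0)=0$. By (iii), it solves $-\chi''+(\xi+s_0)\chi=\vartheta$.

Thus $\chi_\ell$ converges strongly to the resolvent of the Dirichlet Airy operator applied to $\vartheta$. That resolvent is compact, and the argument applies to every weakly convergent sequence, so the resolvents converge in norm. Isolated eigenvalues are stable under norm convergence [13, Ch. IV]. Hence $S_\ell$ has an eigenvalue tending to the lowest Airy eigenvalue $2.338\ldots$

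The corresponding eigenvalue $\mu=\ell^2[-\Lambda+O(1)]$ satisfies

$$
\mathrm{Im}\,\mu-\kappa\,\mathrm{Re}\,\mu\ge\ell^2\big[\kappa\ell/2-O(1)\big].
$$

So Eq. (D3) holds for all $v\ge A_+$, where $A_+$ depends only on $\kappa$. Taking $v_1=A_+$ proves Result 3(b).
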